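\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}}

\title{Exact BE Weights for Events with Resonance Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weight method for the BE effect is treated analytically for generators which emit independent clusters with arbitrary decays. The standard weights are shown to be unstable at every density once two pions from one resonance count as ``direct''. We remove the responsible terms and solve the resulting prescription exactly. It leaves all single-particle spectra and resonance shapes unchanged. We then solve the inverse problem: under explicit conditions, non-negative weights reproduce a prescribed BE peak exactly.
\end{abstract}

\section{Introductory remarks}

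Monte Carlo generators of multiple production work with probabilities, so Bose-Einstein (BE) symmetrization has to be added afterwards. The usual tool is still the shifting of final momenta \cite{LS,primer}. A better founded one is the weight of Bia{\l}as and Krzywicki \cite{BK},
\begin{equation}
W=\sum_P\ \prod_{i:\,P(i)\ne i} w(x_i,x_{P(i)}).
\label{eq:W}
\end{equation}
Here $x_i$ denotes the momentum and charge of a pion, $P$ runs over the permutations of the pions selected as ``direct'', and the two-particle factor $w$ vanishes for opposite charges. A factor $C\Lambda^n$, with $n$ the charged multiplicity, is meant to restore the normalization and the mean multiplicity \cite{JZ}.

Fia{\l}kowski and Wit \cite{FW} explored the freedom of this method in simulated $Z^0$ decays. They varied the selection, which typically contains the primary pions and the decay products of broad resonances. They also tried three forms $w=w_2(Q)$, where $Q^2=-(p_1-p_2)^2$:
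\begin{equation}
w_2=e^{-Q^2/2\sigma},\qquad w_2=\Theta(\sigma-Q^2),\qquad w_2=e^{-Q/2\sqrt\sigma}.
\label{eq:forms}
\end{equation}
For the ratio of weighted to unweighted like-sign pair distributions they found
\begin{equation}
R(Q)\approx 1+\lambda\, w_2(Q),
\label{eq:approx}
\end{equation}
with a constant to be read from the simulation. Single-particle and unlike-sign spectra were somewhat distorted. A semi-quantitative comparison suggested that the method is flexible enough to describe the data.

Exact results are known when pions are emitted one by one, independently \cite{Pratt,CZ,BZ,Led,HSZ}; see \cite{Zal} for a review. For Poisson multiplicity all correlations then follow from one kernel, a geometric series in the input density matrix \cite{BZ}. This is the work closest to ours. Emission of isoscalar pairs has been studied for its effect on charge fluctuations \cite{PZ}. Resonances are otherwise usually treated as a halo which dilutes the peak \cite{CLZ}, and the residual correlations which they induce are obtained by simulation \cite{Laf,AR}. Other weights with smaller side effects have been tuned numerically \cite{KK}. We know of no exact relation between the input and output of the weight method which allows for general resonance decays.

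We derive such a relation here, and invert it. The next section deals with the selection of pions. It shows that (\ref{eq:W}) is unstable in the presence of resonances, and gives a restricted sum which can be solved exactly. The third section determines the two-particle factor from a prescribed correlation. The last one treats the fit to a measured ratio and lists the conclusions. All results are analytic and concern the class of generators defined below.

\section{Pion selection and rescaling of weights}

We first specify the generator. A \emph{cluster} $c$ is a non-empty list of at most $M$ charged particles, for instance a primary pion or the descendants of a resonance. (It is unrelated to the groups of nearby momenta used in \cite{FW} to save computing time.) Some of its pions are selected, by any rule internal to the cluster, and $i\in c$ runs over these. Two particles of one cluster are called \emph{sisters}.

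The clusters form a Poisson process with an arbitrary finite intensity $d\nu(c)$. Thus the spectra, branching ratios and decay distributions are unrestricted. Averages over unweighted events are written $\langle\cdot\rangle$, and $\langle X;A\rangle$ is the contribution of the events satisfying $A$. The inclusive density of selected pions is $d\rho(x)$. A \emph{weight factor} is any bounded symmetric $w\ge0$ which vanishes for opposite charges. Relations between densities, and uniqueness, are understood up to sets of measure zero.

Let us test the standard weights on a rapidity plateau. Take rapidity periodic with integer period $Y$, and compute $Q$ from the shortest rapidity difference. Let the cluster centres have constant density $\nu_0>0$. The content of a cluster has a fixed distribution, with bounded transverse momenta and bounded rapidities relative to the centre. Assume that one-particle clusters occur with positive probability.

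\begin{theorem}\label{th:collapse}
Let $w$ be any of the factors (\ref{eq:forms}), and let clusters with at least two selected pions have positive probability. Then, for every $\nu_0$ and $\sigma$:

(a) $\langle\Lambda^nW\rangle=\infty$ for all $\Lambda>0$.

(b) There are $a>0$ and $Y_0$ such that, for $Y\ge Y_0$, every rescaling $\phi(n)W$ with $\phi\ge0$ which restores the normalization and the mean multiplicity $\bar n$ gives
\begin{equation}
\frac{\int R(Q)\,w_2(Q)\,\rho_2^0(Q)\,dQ}{\int w_2(Q)\,\rho_2^0(Q)\,dQ}\ \ge\ aY .
\label{eq:collapse}
\end{equation}
Here $\rho_2^0$ is the unweighted distribution of like-sign pion pairs.
\end{theorem}

Thus the decay $\rho^0\to\pi^+\pi^-$ alone rules out (\ref{eq:approx}) with a constant independent of $Y$, even if the whole multiplicity distribution is restored.

\begin{proof}
All constants below are independent of $n$ and $Y$. Let $c$ contain $n_c$ particles, of which $m_c$ are selected. Put $\gamma=\max\,(m_c-1)/n_c>0$, the maximum being over the values of positive probability, and let it be attained at $(m_*,n_*)$.

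There is a set of such clusters, of fixed positive intensity, in which the corresponding selected pions of any two members have $w\ge1/2$. Consider events with $N=\lfloor n/n_*\rfloor$ clusters from this set and $n-Nn_*$ one-particle clusters. They have $W\ge(2^{-N}N!)^{m_*}$, while their probability contains only one factor $1/N!$. By Stirling's formula, for some $a_1>0$,
\begin{equation}
e^{\nu_0Y}\langle W;n\rangle\ge a_1^n\,n^{\gamma n}.
\label{eq:lower}
\end{equation}
This proves (a).

For (b), write $r_i=1+\sum_{j\ne i}w(x_i,x_j)$ and $S=\sum_i(r_i-1)$. Expanding the product shows that $W\le\prod_i r_i$. Mark one selected pion in each cluster which has any. At most $\gamma n$ selected pions remain. If $S\le\kappa n^2$, the inequality of arithmetic and geometric means bounds the product of their $r_i$ by $(1+\kappa n/\gamma)^{\gamma n}$.

To treat the marked pions, let $N_j$ count the cluster centres in the $j$-th unit rapidity bin, and let $N=\sum N_j\le n$. Since $Q^2\ge2m_\pi^2(\cosh\Delta y-1)$, pions from clusters in bins $j,j'$ satisfy $w\le\omega_{j-j'}$, where $\omega_0=1$ and $\sum_j\omega_j$ is bounded by a constant $\Omega$. The product of the marked $r_i$ is therefore at most
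\[
\prod_j\Big(M\sum_{j'}\omega_{j-j'}N_{j'}\Big)^{N_j}
\le(M\Omega)^N\prod_jN_j^{N_j}\le(eM\Omega)^N\prod_jN_j!\,,
\]
where the first step is Jensen's inequality with weights $N_j/N$. The factorials cancel against the probability $e^{-\nu_0Y}\nu_0^N/\prod N_j!$. There are at most $2^{n+Y}$ sequences $(N_j)$, and $\bar n$ is proportional to $Y$. Hence, for all $n\ge\bar n/2$,
\begin{equation}
e^{\nu_0Y}\langle W;\,n,\ S\le\kappa n^2\rangle\le a_2^n\,(1+\kappa n/\gamma)^{\gamma n}.
\label{eq:upper}
\end{equation}

The ratio of the bounds (\ref{eq:upper}) and (\ref{eq:lower}) is $[(a_2/a_1)(1/n+\kappa/\gamma)^\gamma]^n$. It is below $1/2$ for a small fixed $\kappa$ and large $Y$. The rescaling does not change relative weights at fixed $n$, so
\[
\langle S\phi W\rangle\ge\frac\kappa2\,\langle n^2\phi W;\,n\ge\bar n/2\rangle\ge\frac{\kappa\bar n^2}{8}.
\]
This is a lower bound on the numerator of (\ref{eq:collapse}). The denominator is at most $M^2(\nu_0+\nu_0^2\Omega)Y$.
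\end{proof}

The bound (\ref{eq:lower}) comes from permutations which connect the same clusters several times over. This suggests a remedy. For a given $P$, draw one vertex for each cluster and one for each cycle of length at least two. For every moved pion draw an edge from its cluster to its cycle. Call $P$ \emph{loop-free} if this graph is a forest, a double edge counting as a loop. We propose the weight
\begin{equation}
W_T=C\prod_i z(x_i)\sum_{P\ \text{loop-free}}\ \prod_{i:\,P(i)\ne i}w(x_i,x_{P(i)}),
\label{eq:WT}
\end{equation}
where a positive factor $z$ for each selected pion replaces $\Lambda$.

Cycles of all lengths are kept. If no cluster has two selected pions, the sum is that of (\ref{eq:W}). If each cluster has at most one of each charge, as for $\rho$ and $\omega$, all permutations of positive pions alone, or of negative pions alone, survive. The simplest term lost is then the exchange of both pions between the same two resonances.

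To fix $z$ we use the product of kernels $(A*B)(x,y)=\int A(x,t)B(t,y)\,d\rho(t)$ and define
\begin{equation}
v(x,y)=\sqrt{z(x)z(y)}\,w(x,y),\qquad G=\sum_{l\ge2}v^{*l},\qquad K=v+G.
\label{eq:K}
\end{equation}
Thus $K$ is the geometric series known from independent emission \cite{BZ}. We require
\begin{equation}
z(x)+G(x,x)=1 .
\label{eq:z}
\end{equation}
This is an analogue of matrix scaling \cite{Sink}. Below, $\|v\|$ is the operator norm on $L^2(\rho)$, $\|v\|_2$ is the $L^2$ norm of the kernel, and $v_x=v(x,\cdot)$.

\begin{lemma}
For every weight factor and every $\rho$, equation (\ref{eq:z}) has exactly one positive solution. It has $\|v\|<1$.
\end{lemma}

\begin{proof}
For a symmetric kernel $v\ge0$ put $L(v)=\sum_{l\ge2}\Tr v^{*l}/l$. All terms are non-negative, and the even ones diverge if an eigenvalue has modulus at least one. So $L(v)$ is finite exactly when $\|v\|_2<\infty$ and $\|v\|<1$. In that case $(1-v)^{-1}$ is a positive operator, and the Schwarz inequality gives
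\begin{equation}
G(x,y)=\big(v_x,(1-v)^{-1}v_y\big)\le\sqrt{G(x,x)\,G(y,y)}.
\label{eq:CS}
\end{equation}

Set $z=e^u$ and $\Phi(u)=\int(e^u-u)\,d\rho+L(v)$. This is positive, and finite for a sufficiently negative constant $u$. Each trace is a positive mixture of exponentials of linear functions of $u$, hence convex. Therefore
\[
\Phi(u)+\Phi(u')-2\Phi\Big(\frac{u+u'}2\Big)\ge\int\big(\sqrt z-\sqrt{z'}\big)^2d\rho .
\]
Along a minimizing sequence $\sqrt z$ thus converges in $L^2$, and along a subsequence almost everywhere. By Fatou's lemma the limit is a positive minimizer. We may take $z\le1$, since replacing $z$ by $\min(z,1)$ does not increase $\Phi$. Small bounded variations $\delta u$ preserve $\|v\|<1$ and give $\delta\Phi=\int(z-1+G(x,x))\,\delta u\,d\rho$. This proves (\ref{eq:z}).

Conversely, any solution has $z\le1$ and $\sum_{l\ge2}\Tr v^{*l}=\int(1-z)\,d\rho<\infty$, so $\|v\|<1$. By (\ref{eq:CS}), $G(x,x)\le{\rm const}\cdot z(x)$, so $u$ is bounded. Two solutions are then stationary points of a strictly convex function on the segment joining them, and must coincide.
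\end{proof}

Note that $z$ depends on the generator only through the spectrum $\rho$. The decay correlations enter through the density $b(x,y)\,d\rho(x)d\rho(y)$ of ordered pairs of selected sisters, which may contain delta functions. Define
\begin{equation}
h(x,y)=K(x,y)^2,\qquad H=h+h*b*h+h*b*h*b*h+\dots
\label{eq:H}
\end{equation}

\begin{theorem}\label{th:exact}
Let $z$ solve (\ref{eq:z}), and suppose that
\begin{equation}
\iint H\,d\rho\,d\rho<\infty .
\label{eq:stable}
\end{equation}
Then $\langle W_T\rangle=1$ for $\ln C=\sum_{l\ge2}(1-1/l)\Tr v^{*l}$. The weighted inclusive densities of one cluster and of two different clusters are
\begin{equation}
d\nu(c)\qquad\text{and}\qquad d\nu(c)\,d\nu(c')\Big[1+\sum_{i\in c}\sum_{j\in c'}H(x_i,x_j)\Big].
\label{eq:main}
\end{equation}
Conversely, suppose that some positive $z'$ in (\ref{eq:WT}) gives normalizable weights which preserve $d\nu(c)$ and have a finite mean square multiplicity. Then (\ref{eq:stable}) holds and the weights are those just described.
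\end{theorem}

\begin{proof}
The probability of $N$ clusters is proportional to $\prod d\nu(c)/N!$, and each term of (\ref{eq:WT}) factorizes over the trees of its forest. Let $T$ be the total integrated weight of single trees, including their factors $1/N!$. By the exponential formula, as in the Mayer expansion, $\langle W_T\rangle=C\exp(T-\int d\nu)$. If $T<\infty$, the weighted event is a Poisson process of trees. The one-cluster density is then the sum over trees with one marked cluster. The connected two-cluster density is the sum over trees with two marked clusters.

Take the first marked cluster as the root. The pions of each cluster are ordered, and each cycle can be listed starting from the pion nearest to the root. A rooted tree thus has no symmetries, and its $N!$ labellings cancel $1/N!$. Each selected pion $x$ of the root carries a branch, built as follows.
\begin{itemize}
\item With weight $z(x)$ the pion is not moved, and the branch ends.
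\item With weight $v(x,y_1)v(y_1,y_2)\cdots v(y_l,x)\prod_j d\rho(y_j)$, $l\ge1$, it lies in the cycle $(x,y_1,\dots,y_l)$. Each $y_j$ brings a new cluster, distributed according to $\nu$ conditioned on this pion. Every other selected pion of the new clusters starts its own branch.
\end{itemize}
By (\ref{eq:z}) these weights add up to one, so they define a branching process. The sum over finite branches is the probability $q(x)$ that it terminates. The sum over trees rooted at $c$ is $d\nu(c)\prod_{i\in c}q(x_i)$.

Cutting a cycle at $x$ and $y$ leaves two chains, each of which sums to $K$. The mean density of cycle partners of $x$ is therefore $h(x,y)\,d\rho(y)$. The mean density of selected sisters of $y$ is $b(y,t)\,d\rho(t)$. Summing over generations, the branch enters new clusters through a pion $y$ with mean density $H(x,y)\,d\rho(y)$.

By (\ref{eq:stable}) the mean size of the branch is finite for almost all $x$. Hence $q=1$ and $T\le\int d\nu<\infty$, which gives the first density in (\ref{eq:main}). The mean density of clusters $c'$ in the branch of $x_i$ is $d\nu(c')\sum_{j\in c'}H(x_i,x_j)$, which gives the second. In a forest each cycle of length $l$ reduces the number of trees by $l-1$, and the mean number of such cycles is $\Tr v^{*l}/l$. Since $T$ is the mean number of trees, the formula for $C$ follows.

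For the converse, let $q\ge z'>0$ be the sum over finite branches computed with $z'$. Preservation of $\nu$ means that $\prod_{i\in c}q(x_i)=1$. Hence $\tilde z=z'/q$ gives the same event weights as $z'$, and the branches on the sisters of any pion $y$ contribute together $1/q(y)$. The recursion above becomes
\[
q(x)=z'(x)\Big[1+\sum_{l\ge1}\int w(x,y_1)\cdots w(y_l,x)\prod_j\tilde z(y_j)\,d\rho(y_j)\Big].
\]
Divided by $q(x)$, this is (\ref{eq:z}) for $\tilde z$. So $\tilde z=z$ by the Lemma. The termination probabilities for $z$ have product one in each cluster, so all equal one, and (\ref{eq:main}) follows as before. The integral (\ref{eq:stable}) is then the second factorial cumulant of the number of clusters, which is finite.
\end{proof}

The first part of (\ref{eq:main}) says that all yields, single-particle spectra, resonance line shapes and decay distributions are exactly those of the generator. The mixed-event background is then unchanged too. Consequently the single and double ratios, found to be close in \cite{FW}, are here identical.

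The second part gives the observed pair distribution. Let $\rho_1$ be the density of all charged pions, and $f=d\rho/d\rho_1$ the selected fraction. Let $s(x,y)\,d\rho_1(x)d\rho(y)$ be the density of pairs made of any charged pion $x$ and a selected sister $y$. Summing (\ref{eq:main}) over the pions of $c$ and $c'$ we obtain, for every combination of charges,
\begin{equation}
\frac{\rho_2(x,y)-\rho_2^0(x,y)}{\rho_1(x)\rho_1(y)}
=f(x)f(y)\,H+f(x)\,H*s^T+f(y)\,s*H+s*H*s^T ,
\label{eq:pairs}
\end{equation}
with all kernels taken at $(x,y)$. This exact formula replaces (\ref{eq:approx}).

To see its content, separate the term $f(x)f(y)h$ and project on $Q$:
\begin{equation}
R(Q)=1+F(Q)\,\bar h(Q)+D(Q).
\label{eq:R}
\end{equation}
Here $F$ is the fraction of unweighted like-sign pairs formed by selected pions of different clusters, and $\bar h$ is the mean of $h$ over these pairs. The remainder $D\ge0$ is the reflection of the BE effect through sisters. For unlike-sign pairs only such a remainder is present.

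It can be bounded in terms of $\eta=\sup_x\int h(x,y)\,d\rho(y)$, which measures the phase-space density. Suppose that
\begin{equation}
b,\,s\le\tau,\qquad \int b(x,y)\,d\rho(y)\le\beta,\qquad\int s(x,y)\,d\rho(y)\le\beta ,
\label{eq:tb}
\end{equation}
so that $\beta$ bounds the mean number of selected sisters. If $\beta\eta<1$, then $\int H(x,y)\,d\rho(y)\le\chi=\eta/(1-\beta\eta)$, and (\ref{eq:stable}) holds. Furthermore $H-h=h*b*H\le\eta\tau\chi$, $s*H\le\tau\chi$ and $s*H*s^T\le\beta\tau\chi$. Since $\rho_2^0\ge\rho_1\rho_1$, we find for both charge combinations
\begin{equation}
0\le D\le\delta(\eta)\equiv\frac{\tau\eta\,(2+\beta+\eta)}{1-\beta\eta}.
\label{eq:D}
\end{equation}

Now let $w\le1$. By (\ref{eq:z}) and (\ref{eq:CS}),
\[
K(x,y)\le\sqrt{z(x)z(y)}+\sqrt{(1-z(x))(1-z(y))}\le1 .
\]
Also $1-z(x)=\int v(x,y)K(x,y)\,d\rho(y)\le\eta$, so that $|K-w|\le\eta$. For $w=w_2(Q)$ this yields
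\begin{equation}
\big|R-1-F\,w_2^2\big|\le2\eta+\delta(\eta),\qquad R\le1+F+\delta(\eta).
\label{eq:bounds}
\end{equation}
The second bound holds for any $w\le1$. The low-density form, with the square of the input factor and the fraction of direct pairs, is the expected one \cite{Zal,CLZ,FW99}. Equations (\ref{eq:pairs}) and (\ref{eq:bounds}) supply all corrections to it and a bound on their size. The term $D$ raises both the peak and the unlike-sign ratio, in qualitative agreement with Figs.~4 and~5 of \cite{FW}.

Stability is easy to check beforehand. If $K\le1$, then $h\le K$, and summing (\ref{eq:K}) shows that
\begin{equation}
\sup_x\int v(x,y)\,d\rho(y)\le\epsilon<\frac1{1+\beta}
\quad\Longrightarrow\quad \eta\le\frac{\epsilon}{1-\epsilon},\quad\beta\eta<1 .
\label{eq:eps}
\end{equation}
On the plateau of Theorem~\ref{th:collapse} one may take $\beta=M-1$ and $\epsilon=M\Omega\nu_0$, since $v\le w$. For small $\nu_0$ the total excess of pairs is then at most $M^2\chi\int d\rho=O(Y)$. With loop-free weights the ratio (\ref{eq:collapse}) thus stays bounded as $Y\to\infty$.

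\section{Determination of the two-particle weight factor}

So far $w$ was given. We now prescribe the correlation $h=k^2$ and look for $w$, allowing it to depend on both momenta. Let $k$ be symmetric, with $0\le k\le1$, and zero for opposite charges. Put $\eta_0=\sup_x\int k(x,y)^2d\rho(y)$.

Formal inversion of the series (\ref{eq:K}) gives $v=k-k*k+\dots$. This may be negative in the tail, and positivity of the event weights is then no longer assured. One can keep $w\ge0$ and lose nothing in the peak.

\begin{theorem}\label{th:inverse}
Assume one of the following:

(i) $\eta_0<1$; in this case put $\theta=\eta_0$.

(ii) $k$ is a positive semidefinite kernel and $\eta_0$ is arbitrary; in this case put $\theta=\eta_0/(1+\eta_0)$.

\noindent Then there is exactly one weight factor for which $K\ge k$, with equality wherever $w>0$. It gives
\begin{equation}
h=k^2\quad\text{where } k>\theta,\qquad k^2\le h\le\theta^2\quad\text{elsewhere},
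\label{eq:fit}
\end{equation}
and it has $v\le k$. In particular, if any weight factor gives $h=k^2$ everywhere, it is this one.
\end{theorem}

The variational problem in the proof is a continuum version of one used to estimate Gaussian models under total positivity \cite{SH,LUZ}.

\begin{proof}
Minimize
\begin{equation}
J(v)=L(v)-\iint k\,v\,d\rho\,d\rho
\label{eq:J}
\end{equation}
over the convex set of square integrable symmetric $v\ge0$ with $\|v\|<1$. The first derivative in a direction $u$ is $\iint(K-k)u\,d\rho\,d\rho$. The second is
\begin{equation}
\Tr\big[(1-v)^{-1}u\,(1-v)^{-1}u\big]\ge\tfrac14\|u\|_2^2 ,
\label{eq:convex}
\end{equation}
because the spectrum of $(1-v)^{-1}$ lies above $1/2$. So $J$ is bounded below and minimizing sequences converge in $L^2$. By Fatou's lemma the limit has finite $L$, hence norm below one, and is the unique minimizer.

Adding a small $u\ge0$ shows that $K\ge k$. Rescaling $v$ shows that $\iint(K-k)v\,d\rho\,d\rho=0$, so $K=k$ wherever $v>0$. By convexity these two conditions also characterize the minimizer. As $K=v+G$, they can be written
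\begin{equation}
v=\max(k-G,0),\qquad K=\max(k,G).
\label{eq:obstacle}
\end{equation}
In particular $v\le k$. For $g(x)=G(x,x)$ it follows that
\[
g(x)=(v_x,K_x)=(v_x,k_x)\le\eta_0 .
\]

In case (ii) we use also $K\ge k$ and $v\ge0$ to get
\[
g(x)=(v_x,v_x)+(v_x,Kv_x)\ge(v_x,v_x)+(v_x,kv_x)\ge\frac{g(x)^2}{\eta_0}+g(x)^2 .
\]
The last step uses the Schwarz inequality twice: in $L^2(\rho)$, and for the form $k$ applied to the measures $\delta_x$ and $v_xd\rho$, with $k(x,x)\le1$. Thus $g\le\theta<1$ in both cases. By (\ref{eq:CS}), $G\le\theta$, and (\ref{eq:obstacle}) gives (\ref{eq:fit}).

Finally set
\begin{equation}
z=1-g,\qquad w(x,y)=v(x,y)\big/\sqrt{z(x)z(y)} .
\label{eq:w}
\end{equation}
Then $0\le w\le k/(1-\theta)$ and (\ref{eq:z}) holds. Any other weight factor with the stated property leads, by the Lemma, to a minimizer of $J$. It thus has the same $v$, $z$ and $w$.
\end{proof}

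Case (i) places no condition on the shape of $k$. It covers Gaussian, exponential, L\'evy and anisotropic forms alike. For $\eta_0=0.2$, for example, the prescribed correlation is reproduced exactly wherever it exceeds $0.04$. Condition (\ref{eq:stable}) is still needed to use the weights. Since $v\le k$ and $K\le1$, it can be checked on $k$ through (\ref{eq:eps}).

No non-negative factor can improve the order $\eta_0^2$ of the error in general. Let $\rho$ be carried by three regions, each of measure $\mu\le1/30$. Take $k=1$ within a region, $k=1/\sqrt2$ between the middle region and each outer one, and $k=0$ between the outer ones. Then $\eta_0=2\mu$. Suppose that a weight factor achieves $|h-k^2|\le0.1$. Then $G\le K*K\le3.3\mu$, so between adjacent regions $v\ge\sqrt{0.4}-0.11>1/2$. Between the outer regions $K\ge v*v\ge\mu/4$, and the error there is at least $\eta_0^2/64$.

\section{Fit to a measured ratio and conclusions}

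An experiment measures the full ratio (\ref{eq:R}), including the reflection $D$. This can be fitted exactly as well. Let values $R_j^{\rm exp}$ be given in finitely many bins of $Q$, and let $F_j>0$ be the fraction $F$ in bin $j$.

\begin{theorem}\label{th:data}
Assume (\ref{eq:tb}), and suppose that $d_j=(R_j^{\rm exp}-1)/F_j$ lies in $[0,1]$ for all $j$. Let $k_*$ equal $\sqrt{d_j}$ for like-sign pairs in bin $j$, and zero for all other pairs. Suppose that
\[
\epsilon=\sup_x\int k_*(x,y)\,d\rho(y)<\frac1{1+\beta},
\]
and put $\Delta=\epsilon^2+\delta\big(\epsilon/(1-\epsilon)\big)$. Then there are non-negative weights (\ref{eq:WT}) which preserve $d\nu(c)$ and give $R_j=R_j^{\rm exp}$ in every bin with $R_j^{\rm exp}>1+\Delta$. In the other bins $R_j^{\rm exp}\le R_j\le1+\Delta$.
\end{theorem}

\begin{proof}
For $t$ in the box $0\le t_j\le d_j$, apply Theorem~\ref{th:inverse}(i) to the kernel $k\le k_*$ which equals $\sqrt{t_j}$ in bin $j$. Here $\theta\le\epsilon$, and (\ref{eq:eps}) applies. By (\ref{eq:R}), (\ref{eq:D}) and (\ref{eq:fit}), the resulting ratio satisfies
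\begin{equation}
1+F_jt_j\le R_j(t)\le1+F_jt_j+\Delta .
\label{eq:box}
\end{equation}

This ratio is continuous in $t$. Indeed, (\ref{eq:convex}) implies $\|v-v'\|_2\le4\|k-k'\|_2$ for the minimizers belonging to $k$ and $k'$. By the Schur test, the operator norms of $v$, $h$ and $b$ are at most $\epsilon$, $\epsilon/(1-\epsilon)$ and $\beta$. The series for $K$ and $H$ therefore converge in $L^2$, uniformly in $t$. Since $K\le1$, the passage from $K$ to $h$ is also continuous in $L^2$. The bin integrals of (\ref{eq:pairs}) are bounded linear functionals of $H$.

By (\ref{eq:box}), the continuous map
\[
t_j\mapsto\max\big\{0,\ t_j+(R_j^{\rm exp}-R_j(t))/F_j\big\}
\]
sends the box into itself. It has a fixed point by Brouwer's theorem. There, either $t_j>0$ and $R_j=R_j^{\rm exp}$, or $t_j=0$ and $R_j^{\rm exp}\le R_j\le1+\Delta$.
\end{proof}

The condition $R^{\rm exp}-1\le F$ is close to necessary. By (\ref{eq:bounds}), no factor $w\le1$ can exceed this limit by more than $\delta(\eta)$. A higher peak requires a wider selection, whatever the shape of $w$. This is consistent with the finding of \cite{FW} that the $\omega$ decay products had to be included to reach the L3 data.

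For cluster generators the sufficiency of the weight method is thus proved under explicit conditions, provided that the loops are removed. The resulting procedure has three steps.
\begin{enumerate}
\item Select enough pions for $F$ to cover the observed excess, and record the cluster of each.
\item Obtain $w$ and $z$ from the convex problem (\ref{eq:J}) and from (\ref{eq:w}). If $w$ is fixed by a model of the source, solve only (\ref{eq:z}). Check (\ref{eq:stable}).
\item Attach the weight (\ref{eq:WT}) to each event. With an existing program for (\ref{eq:W}), one may draw one permutation with probability proportional to its term. Assigning $CW\prod_i z(x_i)$ if it is loop-free, and zero otherwise, gives $W_T$ on average.
\end{enumerate}

The emission of clusters may be preceded by any random stage, such as the choice of a decay channel and a parton shower. Theorems~\ref{th:exact} and~\ref{th:inverse} then apply to each outcome separately. The mean weight is one for each, so the channel probabilities and parton distributions are unchanged. The multiplicity distribution does broaden, as it must when pairs are added at a fixed mean.

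Some limits should be kept in mind. The loop-free sum is a truncation of (\ref{eq:W}), and is not derived from amplitudes. Symmetrization within a cluster, or a physical shift of a resonance peak, must be put into $\nu$. We have not bounded the variance of the weights. Finally, string fragmentation with exact conservation laws is not a Poisson process of clusters. There the finite energy cuts off the divergence in Theorem~\ref{th:collapse}(a), and the accuracy of (\ref{eq:pairs}) remains to be tested by simulation.

\end{document}
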